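\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\partial}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Beyond Kepler: orbital symmetries of arbitrary force fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bor and Jackman showed that the unparametrized orbits of the planar Kepler problem are `flat': they have a 7-dimensional local symmetry group, the largest possible. They asked which other force laws have this property. We answer their question, and solve the corresponding problem in every dimension $n\geq2$, for any positional force and any torsion-free connection.

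The orbital symmetry algebra has dimension at most $n(3n+1)/2$, with equality only if the orbits are locally diffeomorphic to those of a constant force. The next largest dimension is $(3n^2-5n+10)/2$ for $n\geq3$, and is $n^2-n+3$ among force fields in $\R^n$. We list all maximally symmetric systems. In the plane, the maximally symmetric force fields are those of Darboux and Halphen. For $n\geq3$ the Kepler problem is not on the list, but in $\R^3$ it has more symmetries than any other non-flat potential.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

By a {\em system} we mean a connected manifold $M$ of dimension $n\geq2$, with a torsion-free connection $\nabla$ and a nowhere vanishing vector field $F$, all smooth. Its {\em orbits} are the unparametrized curves, nowhere tangent to $F$, traced by the solutions of
\be\label{eq:newton}
\nabla_{\dot q}\dot q=sF(q),\qquad s\in\R\ \text{ a constant}.
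\ee
Rescaling time, one sees that $s>0$ gives the motions under $F$. We complete the family with the geodesics ($s=0$) and the motions under $-F$ ($s<0$). This does not affect the local questions studied here, see Remark \ref{rk:local}. A {\em force field in $\R^n$} is a system on an open subset of $\R^n$ with the standard connection. It need not be central or conservative.

\subsection{How many orbital symmetries can there be?}

An {\em orbital symmetry} is a local diffeomorphism of $M$ taking orbits to orbits. We denote by $\g$ the Lie algebra of vector fields on $M$ whose flows are orbital symmetries. The main theorem of Bor and Jackman \cite[Theorem 1]{BJ} says that $\dim\g=7$ for the planar Kepler problem, which is Lie's upper bound for a 3-parameter family of plane curves.

Our model is Galileo's constant force $F=\p_y$, in coordinates $(x_1,\dots,x_{n-1},y)$. Its orbits are given by
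\be\label{eq:gal}
x=x_0+tv,\qquad d^3y/dt^3=0.
\ee
A system is {\em flat} if each point has a chart in which the orbits are these. For $n=2$ this is the notion of flatness used in \cite{BJ}.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item Every system satisfies $\dim\g\leq n(3n+1)/2$. A flat system attains this bound near each point, its symmetries being spanned, in a chart where \eqref{eq:gal} holds, by
\be\label{eq:vf}
\p_{x_i},\quad x_i\p_{x_j},\quad x_i\Big(\sum_jx_j\p_{x_j}+2y\p_y\Big),\quad y\p_y,\quad \p_y,\quad x_i\p_y,\quad x_ix_j\p_y.
\ee
\item A non-flat system satisfies $\dim\g\leq(3n^2-5n+10)/2$ if $n\geq3$, and $\dim\g\leq5$ if $n=2$.
\item A non-flat force field in $\R^n$ satisfies $\dim\g\leq n^2-n+3$.
\end{enumerate}
Each bound is attained for every $n$ for which it is stated.
\end{theorem}

For $n=3$ the three numbers are $15$, $11$ and $9$. For $n=2$ the bounds can also be deduced from Lie's work on 3rd order ODEs \cite[Chapter 6]{O}; the new content of the theorem is for $n\geq3$.

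\subsection{Flat force fields}

Among rotationally symmetric central forces in the plane, only those of Kepler and Hooke are flat \cite[Appendix]{BJ}. Bor and Jackman ask there whether other flat force laws exist, and leave the general case open. Here is the complete list.

\begin{theorem}\label{thm:list}
A force field in $\R^n$ is flat if and only if
$$F=\frac{q-q_0}{\Psi(q)^3}\qquad\text{or}\qquad F=\frac{e}{\Psi(q)^3},$$
where $q_0$ is a fixed point, $e\neq0$ is a fixed vector, and either
\begin{enumerate}[(i)]
\item $\Psi$ is an affine function, or
\item $n=2$ and $\Psi^2$ is a quadratic form in $q-q_0$ (in the first case), or a polynomial of degree at most $2$ in $\det(e,q)$ (in the second).
\end{enumerate}
\end{theorem}

Hooke's law is of type (i) and Kepler's planar law is of type (ii). For $n=2$ the two types are the two classes of forces with conic orbits found by Darboux and Halphen in 1877 (see \cite{Al}), with the center allowed to be at infinity.

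\subsection{The Kepler problem in space}

Let $r=|q|$, and let $y$ be a Cartesian coordinate. We list potentials up to Euclidean motions, constant factors and additive constants.

\begin{theorem}\label{thm:kepler}
\begin{enumerate}[(a)]
\item The flat potentials in $\R^n$ are $r^2$, $y$, $1/y^2$ and, for $n=2$ only, $1/r$.
\item For $n\geq3$ the Kepler problem has $\dim\g=(n^2+n+4)/2$. The algebra is spanned by the rotations and by $r\p_r$, $q_ir\p_r$, $r^2\p_r$.
\item In $\R^3$, the only non-flat potential with $\dim\g\geq8$ is $1/r$.
\end{enumerate}
\end{theorem}

Of the seven planar symmetries of \cite{BJ}, the two that have no analogue in space are thus $r\p_x$ and $r\p_y$.

\subsection{Sketch of proof of Theorem \ref{thm:main}}

An orbital symmetry preserves the lines of force, and changes $\nabla$ in a very restricted way. It follows that an element of $\g$ is determined by its 2-jet at a point, and counting these jets gives (a).

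Next we try to bring the orbits to the form \eqref{eq:gal}, one step at a time. Each step is obstructed by a tensor. If the system is not flat, the first non-zero obstruction is preserved by $\g$, and this removes some of the possible 1-jets and 2-jets. For four of the seven obstructions linear algebra gives exactly the bound in (b). For the other three, the linearized equation of the orbits shows that at most one symmetry, up to scale, has a vanishing 1-jet at a given point.

\subsection{Further results}

One can also write down all flat systems, with no restriction on the connection.

\begin{theorem}\label{thm:all}
A system is flat if and only if near each point, after a change of coordinates and a change of time $dt\mapsto\rho(q)\,dt$, the equation $\nabla_{\dot q}\dot q=F$ becomes
\be\label{eq:all}
\ddot x=0,\qquad (2ky+g)\ddot y-k\dot y^2-\dot g\,\dot y+\ddot g\,y+E(x,\dot x)=1.
\ee
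Here $k\in\R$, $g(x)$ is a polynomial of degree at most $2$, $2ky+g\neq0$, and $E$ is a first integral of $\ddot x=0$ which is a quadratic form in $\dot x$.
\end{theorem}

For $n=2$ this has a simple picture. On the parabola $y=a_0+a_1x+a_2x^2$, with $t=x$, the left side of the second equation is $k(4a_0a_2-a_1^2)$ plus an affine function of $(a_0,a_1,a_2)$. So a flat system is obtained by choosing a plane or a `sphere' in the Minkowski space of parabolas, and declaring its points to be the geodesics.

The {\em W\"unschmann condition}, recalled in the Appendix, is a weakening of flatness for $n=2$. It says that the space of orbits carries a natural conformal structure. For rotationally symmetric central forces it is equivalent to flatness \cite{BJ}.

\begin{theorem}\label{thm:W}
If $n=2$ and $\nabla$ locally preserves an area form (for example, if it is a Levi-Civita connection), then the W\"unschmann condition is equivalent to flatness, for every force $F$. Without the assumption on $\nabla$ this is false.
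\end{theorem}

We also show that adding a magnetic field never gives a flat family in the plane (Proposition \ref{prop:mag}). We do not treat other velocity dependent forces, and we do not classify the systems attaining the bounds in Theorem \ref{thm:main}(b) and (c).

\medskip\noindent{\bf Techniques.} We use two standard results. First, a projective structure in dimension $m\geq2$ is locally flat if and only if its Weyl tensor ($m\geq3$) or Liouville tensor ($m=2$) vanishes \cite{E}. Second, the projectivization of an irreducible representation of $\GL_m(\mathbb C)$ has a unique closed orbit, that of the highest weight line \cite[\S23.3]{FH}. Apart from these and the invariance of the W\"unschmann condition, the arguments are elementary.

\section{Wider context: transformations of dynamics and symmetry gaps}

The question of when two systems have the same orbits goes back to Appell's central projection \cite{Ap}, Darboux's inversion and the memoir of Painlev\'e \cite{P}. Modern accounts are given by Albouy \cite{Al} and by Albouy and Zhao \cite{AZ}. Lemma \ref{lem:same} below is a version, for general connections, of Painlev\'e's analysis. Producing new systems from quadratic first integrals, as in \eqref{eq:all}, is the idea behind Darboux's inversion; what Theorem \ref{thm:all} adds is that there are no other flat systems. The 3rd order ODE of the orbits of a planar force field was studied by Kasner \cite{Ka}.

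Earlier work on the conformal geometry of the space of Kepler orbits is in \cite{Car}. Taking $x_1$ as the independent variable turns \eqref{eq:gal} into a trivial ODE system of mixed order. Symmetries of such systems were studied by Doubrov and Zelenko \cite{DZ}, and we make no claim of novelty for the list \eqref{eq:vf} itself.

Bounding a symmetry algebra by the stabilizer of a curvature tensor and its prolongation is a classical method, developed systematically for parabolic geometries by Kruglikov and The \cite{KT}, and for ODEs of higher order by Kessy and The \cite{KeT}. Lemma \ref{lem:count} borrows this idea, though we do not use their theorems.

Groups permuting the trajectories of a Lagrangian system were considered around 1900 by St\"ackel, Painlev\'e and Fubini. We have not been able to survey that literature in full. Apart from the cases attributed above, we know of no earlier source for Theorems \ref{thm:main}--\ref{thm:W}.

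\section{A reminder on systems with the same orbits}

We write $m=n-1$. At a point of $M$, $T$ is the tangent space, $L=\R F$, and $\pi:T\to V=T/L$ is the projection. Symmetric forms are identified with polynomials, as in $S(w)=S(w,w)$. In a chart, $\p_u$ differentiates the coefficients of a tensor along the constant vector $u$. In a chart $(x,y)$ we write tangent vectors as $w=(v,p)$, with $v\in\R^m$, and a subscript $p$ denotes $\p/\p p$.

Reparametrizing \eqref{eq:newton}, one sees that a curve with velocity $w\notin L$ is an orbit if and only if
\be\label{eq:repar}
\nabla_ww=\lambda w+sF,\qquad \dot s=2\lambda s,
\ee
for some functions $\lambda,s$ of the parameter.

\begin{lemma}\label{lem:same}
If $(\nabla,F)$ and $(\tilde\nabla,\tilde F)$ have the same orbits, then there are a unique function $\mu$, 1-form $\alpha$ and field of quadratic forms $S$ such that
$$\tilde F=\pm e^\mu F,\qquad \tilde\nabla_ww=\nabla_ww+2\alpha(w)w+S(w)F.$$
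They satisfy $4\alpha+d\mu=2S(F,\cdot)$ and $(\nabla_wS)(w)=2S(F,w)S(w)$.
\end{lemma}

\begin{proof}
Let $D=\tilde\nabla-\nabla$. Along every solution of \eqref{eq:newton} we have, by \eqref{eq:repar},
\be\label{eq:two}
sF+D(w)=\lambda w+\tilde s\tilde F,\qquad d\tilde s/dt=2\lambda\tilde s.
\ee
If $n\geq3$, the first equation gives $F\wedge\tilde F\wedge w=0$ for all $w$, so $F\wedge\tilde F=0$. If $n=2$, solve the first equation for $\lambda,\tilde s$ and compare the coefficients of $s^2$ in the second. They are $-1$ and $2$ times $(w\wedge F)(F\wedge\tilde F)/(w\wedge\tilde F)^2$, so again $F\wedge\tilde F=0$.

Thus $\tilde F=\pm e^\mu F$ and $D(w)=\lambda(w)w+S(w)F$, where $\lambda$ and $S$ are uniquely determined rational functions of $w$, of degrees 1 and 2. The second equation of \eqref{eq:two} becomes
\be\label{eq:sS}
\frac d{dt}S(w)=\big(2\lambda(w)+d\mu(w)\big)\big(s+S(w)\big).
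\ee
In a chart with $F=\p_y$, the coefficient of $s$ gives $S_p=2\lambda+d\mu$. If $n\geq3$ then $\lambda$ is linear, because $\lambda(w)v=\pi D(w)$ is polynomial. If $n=2$ then, up to polynomials, $\lambda=kp^2/v$ and $S=-kp^3/v$ for some function $k$. So $-3k=2k$, and $\lambda$ is linear in this case too. Put $\lambda=2\alpha$. The two stated identities are the coefficients of $s^1$ and $s^0$ in \eqref{eq:sS}.
\end{proof}

\begin{remark}\label{rk:local}
The conditions \eqref{eq:two} are rational in $(w,s)$. If they hold at a point for an open set of initial data, they hold for all. So orbital symmetries and flatness are unchanged if one uses only the motions with $s=1$ and works locally in the space of jets, as in \cite{BJ}.
\end{remark}

Apply the lemma to the pull-back of $(\nabla,F)$ by the flow of $X\in\g$, and differentiate at time $0$.

\begin{corollary}
For each $X\in\g$ there are unique $\mu,\alpha,S$ such that
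\begin{gather}
[X,F]=\mu F,\qquad (\mathcal L_X\nabla)(u,w)=\alpha(u)w+\alpha(w)u+S(u,w)F,\label{eq:s1}\\
4\alpha+d\mu=2S(F,\cdot),\qquad (\nabla_wS)(w)=0.\label{eq:s2}
\end{gather}
\end{corollary}

\section{The geometry of a family of orbits}

\subsection{Counting symmetries}

Fix $o\in M$. Let $G_0\subset\GL(T)$ be the stabilizer of $L$, a group of dimension $n^2-m$. By \eqref{eq:s1}, if $X\in\g$ vanishes at $o$ then its linear part lies in the Lie algebra of $G_0$.

\begin{proposition}\label{prop:jets}
Let $X\in\g$.
\begin{enumerate}[(a)]
\item If the 1-jet of $X$ vanishes at $o$, then at $o$
\be\label{eq:hess}
\p_u\p_wX=\alpha(u)w+\alpha(w)u+S(u,w)F,\qquad\alpha=S(F,\cdot),\qquad\alpha(F)=0.
\ee
\item If the 2-jet of $X$ vanishes at $o$, then $X=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use a chart with $F=\p_y$, so that $\p_yX=-\mu F$.

(a) At $o$ we have $\mathcal L_X\nabla=\p^2X$, which gives the first equation. Putting $u=F$ in it gives $\alpha(F)=0$ and $d\mu=-\alpha-S(F,\cdot)$. Then \eqref{eq:s2} gives $\alpha=S(F,\cdot)$.

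(b) Let $\Phi=\p^3X(o)$ and $S_u=\p_uS(o)$. Differentiating the equations used in (a) once more, we see that $\Phi(u,\cdot,\cdot)$ has the form \eqref{eq:hess}, with $S_u$ in place of $S$. By \eqref{eq:s2}, $S_w(w)=0$. With $h(w)=2S_w(F,w)$ this gives
$$\Phi(w,w,w)=h(w)w,\qquad \Phi(w,F,w)=h(w)F.$$
Polarizing the first equation, $3\Phi(F,w,w)=h(w)F+2h(F,w)w$. Hence $h(w)F=h(F,w)w$, so $h=0$ and $\Phi=0$.

The equations just used are linear relations on the 3-jet of $X$, with smooth coefficients. We have shown that at every point their 3rd order part is injective. So the 3rd derivatives of $X$ are linear combinations of the lower ones, with smooth coefficients, and the 2-jet of $X$ solves a linear ODE along any path.
\end{proof}

Let $\s$ be the space of forms $S(o)$, as $X$ ranges over the elements of $\g$ with zero 1-jet at $o$. By the proposition,
\be\label{eq:basic}
\dim\g\leq n+(n^2-m)+\dim\s=n^2+1+\dim\s,\qquad \dim\s\leq \frac{n(n+1)}2-1.
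\ee

An {\em invariant} is a section $\Theta$ of the bundle associated with a representation of $G_0$, which is determined by the family of orbits. It is therefore preserved by $\g$. We call $\Theta$ {\em positive} if the representation is a sum of subquotients of spaces of the following kinds:
$$(T^*)^{\otimes k}\ \ (k\geq1),\qquad L^*\otimes(T^*)^{\otimes k}\otimes T\ \ (k\geq1),\qquad (T^*)^{\otimes k}\otimes T\ \ (k\geq3).$$
Scalars act non-trivially on each of these spaces.

\begin{lemma}\label{lem:count}
Let $\Theta$ be a positive invariant with $\Theta(o)\neq0$, and let $d\geq1$ be the dimension of the $G_0$-orbit of $\Theta(o)$. Then $\s\subset S^2V^*$ and
\be\label{eq:count}
\dim\g\leq n^2+1-d+\dim\s.
\ee
Moreover, for $\varphi\in\s$ and $u\in T$, the endomorphism $w\mapsto\varphi(u,w)F$ annihilates $\Theta(o)$.
\end{lemma}

\begin{proof}
The linear part of a symmetry vanishing at $o$ annihilates $\Theta(o)$. This gives \eqref{eq:count}. Now let $X$ have zero 1-jet at $o$. Differentiating $\mathcal L_X\Theta=0$ along $u$, in a chart with $F=\p_y$, shows that $H_u:w\mapsto\p_u\p_wX(o)$ annihilates $\Theta(o)$.

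Suppose $\alpha\neq0$ in \eqref{eq:hess}, and take $u$ with $\alpha(u)=1$. Then $H_u$ has eigenvalue $2$ on $L$ and eigenvalues $2,1,\dots,1$ on $V$. In the Lie derivative, each factor $T^*$ contributes at least $1$ to an eigenvalue, $L^*$ contributes $2$, and $T$ contributes at least $-2$. So $H_u$ acts with positive eigenvalues on each of the spaces above, a contradiction. Hence $S(F,\cdot)=\alpha=0$.
\end{proof}

\subsection{The obstructions to flatness}\label{sec:obs}

We now construct a sequence of invariants. Each is defined when the preceding ones vanish identically. All charts $(x,y)$ below have $F=f\p_y$ for some function $f$.

\paragraph{Straightening the projections.}
The class of $w\mapsto\pi\nabla_wF$ modulo $\R\pi$ is linear over functions in $F$. By Lemma \ref{lem:same} it defines an invariant
$$\tau\in L^*\otimes\big(\mathrm{Hom}(T,V)/\R\pi\big).$$
Its component $\kappa=\pi\nabla_FF$ measures the curvature of the lines of force. Where $\kappa=0$, we have $\tau\in L^*\otimes\mathfrak{sl}(V)$.

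If $\tau\equiv0$, the $x$-components of \eqref{eq:newton} have the form $\ddot x^i+\Gamma^i_{jk}(x,y)\dot x^j\dot x^k+2\nu\dot y\dot x^i=0$. For $m\geq2$, let $\Pi$ be the trace-free part of $\Gamma^i_{jk}$. A change of $y$, or a change of the system as in Lemma \ref{lem:same}, alters $\Gamma^i_{jk}$ only by trace terms. Under a change of $x$, the inhomogeneous term in the transformation law of $\Pi$ does not depend on $y$. So $\p_y\Pi$ is an invariant, a trace-free element of $L^*\otimes S^2V^*\otimes V$.

If $\p_y\Pi\equiv0$, the orbits project to the geodesics of a projective structure on the $x$-space. Its Weyl or Liouville tensor $W$ is our third invariant. If $W\equiv0$ there are charts in which the orbits project to straight lines. We call them {\em straight}. For $m=1$ and $\tau\equiv0$, all charts are straight.

\paragraph{The third order equation.}
In a straight chart, parametrize an orbit so that $x=x_0+tv$. Then $w=(v,p)$ with $p=y'$. The Christoffel symbols satisfy $\Gamma^x(w)=\lambda(w)v$ for a 1-form $\lambda$, and \eqref{eq:repar} becomes
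\be\label{eq:PQ}
\big(y''-P(w)\big)'=Q(w)\big(y''-P(w)\big),\qquad P=\lambda p-\Gamma^y,\quad Q=2\lambda+d\log|f|.
\ee
The geodesics are given by $y''=P(w)$. Expanding, we get
\be\label{eq:AB}
y'''=A(w)y''+B(w),\qquad A=P_p+Q,\quad B=\p_wP-QP.
\ee
In the given chart, the 1-form $A$ and the cubic form $B$ are determined by the orbits. A change of straight chart is a composition of changes of two kinds.

\smallskip\noindent 1. A {\em fiber change} $Y=Y(x,y)$. Here
\be\label{eq:fiber}
Y''=Y_yy''+\p_w^2Y,\qquad Y'''=Y_yy'''+3(\p_wY_y)y''+\p_w^3Y,
\ee
so $A$ becomes $A+3\,d\log|Y_y|$.

\smallskip\noindent 2. A {\em base change}. For $m=1$ this is $\tilde x=\chi(x)$, $\tilde y=\chi'y$, and the chain rule gives
\be\label{eq:bol}
\chi'^2\,\frac{d^3\tilde y}{d\tilde x^3}=y'''+2Ry'+R'y,
\ee
where $R$ is the Schwarzian derivative of $\chi$. For $m\geq2$ the map $x\mapsto\tilde x$ preserves lines, so is projective, with an affine denominator $\ell(x)$. We put $\tilde y=y/\ell^2$. On each line, $t\mapsto\tilde t$ is a M\"obius map with derivative proportional to $\ell^{-2}$, so \eqref{eq:bol} applies with $R=0$. That is, $y'''dt^3\otimes\p_y$ is unchanged. In all cases a base change preserves $A$.

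\smallskip
It follows that $dA$ is an invariant. If $dA\equiv0$, a fiber change gives $A=0$; we call such a chart {\em normal}. By \eqref{eq:fiber}, two normal charts differ by a base change followed by $y\mapsto ky+\phi(x)$, with $k$ constant.

\paragraph{Normal charts, $n\geq3$.}
By the above, $B$ is well defined as a section of $S^3T^*\otimes L$, up to adding $\p^3\phi(x)$. Hence
$$b:=B_p\in S^2T^*$$
is an invariant. If $b\equiv0$, then $c:=\p_yB\in S^3V^*$ is an invariant. If $c\equiv0$, then $B$ is a cubic form $C$ on the $x$-space. Let $\curl C$ be the class of $\p C$ in $\big((V^*\otimes S^3V^*)/S^4V^*\big)\otimes L$.

This is an invariant too. Indeed, it is unaffected by adding $\p^3\phi$, and base changes preserve the set of forms $\p^3\phi$. So we may assume $C(o)=0$, and then $\p C(o)$ transforms as a tensor. Finally, if $\curl C\equiv0$ then $C=\p^3\phi$ by the Poincar\'e lemma, and replacing $y$ by $y-\phi$ gives \eqref{eq:gal}.

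\paragraph{Normal charts, $n=2$.}
By \eqref{eq:bol}, $b$ is now defined only up to adding $2R(x)dx^2$. So $b(F,\cdot)\in L^*\otimes T^*$ is an invariant. If it vanishes, $\p_yb\in L^*\otimes S^2V^*$ is an invariant. If this vanishes too, we can make $b=0$ by prescribing the Schwarzian $R$. The remaining base changes have $R=0$, so $c=\p_yB$ is an invariant, as before. If $c\equiv0$ the equation is $y'''=C(x)$, which is flat.

\medskip
All these invariants are positive, and all vanish for \eqref{eq:gal}. We have proved the following.

\begin{proposition}\label{prop:obs}
A system is flat if and only if the following positive invariants vanish identically, one after the other:
$$\tau,\ \p_y\Pi,\ W,\ dA,\ b,\ c,\ \curl C\quad(n\geq3);\qquad \tau,\ dA,\ b(F,\cdot),\ \p_yb,\ c\quad(n=2).$$
\end{proposition}

We record one more formula for later use.

\begin{lemma}\label{lem:area}
If $n=2$, $\tau\equiv0$ and $\nabla$ locally preserves an area form, then $3\,dA=5\,d(P_p)$.
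\end{lemma}

\begin{proof}
The assumption on $\nabla$ says that the 1-form $\gamma=\Gamma^a_{ab}\,dq^b$ is closed. Now
$$2\gamma=\frac{\p(\lambda v)}{\p v}+\frac{\p(\lambda p-P)}{\p p}=3\lambda-P_p,$$
so $3A=3P_p+6\lambda+3\,d\log|f|=5P_p+4\gamma+3\,d\log|f|$.
\end{proof}

\subsection{The symmetries lost at each obstruction}

In this subsection $n\geq3$. We let $\Theta$ be the first invariant in Proposition \ref{prop:obs} which is not identically zero, take $o$ with $\Theta(o)\neq0$, and define $d$ as in Lemma \ref{lem:count}.

\begin{lemma}\label{lem:d}
If $\Theta$ is $\tau$, $\p_y\Pi$, $W$ or $\curl C$, then $d\geq2m-2$. If $\kappa(o)\neq0$ then $d\geq2m$ and $\s=0$. If $\Theta=b$ then $d\geq m$; if moreover $b(F,\cdot)\neq0$ at $o$, then $d\geq n$ and $\s=0$.
\end{lemma}

\begin{proof}
Suppose $\kappa(o)\neq0$. For $\xi\in V^*$, the endomorphism $w\mapsto\xi(w)F$ fixes $\kappa$ and moves $\tau$ by $w\mapsto\xi(w)\kappa$, which is not in $\R\pi$ unless $\xi=0$. Also, $\GL(V)$ moves $\kappa$ in $m$ independent directions. So $d\geq2m$, and $\s=0$ by the last statement of Lemma \ref{lem:count}.

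In the other cases of the first claim, $\Theta(o)$ lies in an irreducible representation of $\GL(V)$, tensored with a power of $L$. For $m\geq3$, the highest weight line determines a flag in $V^*$: a line in a hyperplane (for $\tau$, $\p_y\Pi$ and $W$), or a line in a plane (for $\curl C$). Both flag varieties have dimension $2m-3$. For $m=2$ the representations have dimensions $3,4,2,3$, and the closed orbit is a projective line, again of dimension $2m-3$. After complexification, every projective orbit has the closed orbit in its closure, so has dimension at least $2m-3$. Scalars add one more dimension.

If $\Theta=b$, choose $u$ with $b(u,\cdot)\neq0$. The endomorphism $w\mapsto\xi(w)u$ moves $b$ by $2\xi\cdot b(u,\cdot)$, which is non-zero for $\xi\neq0$. It preserves $L$ for all $\xi\in V^*$, and for all $\xi\in T^*$ if $u=F$. This gives the last claims, using Lemma \ref{lem:count} again for $\s$.
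\end{proof}

\begin{lemma}\label{lem:one}
If $\Theta$ is $dA$, $b$ or $c$, then $\dim\s\leq1$.
\end{lemma}

\begin{proof}
Work in a straight chart centered at $o$, and let $X\in\g$ have zero 1-jet at $o$. Since $\s\subset S^2V^*$, the projection of $X$ to the $x$-space is a projective vector field with zero 2-jet, so it vanishes. Thus $X=\eta\p_y$, where $\eta=\frac12\varphi(q)+O(|q|^3)$ and $\varphi\in S^2V^*$. In particular $\eta_y=O(|q|^2)$. Linearizing \eqref{eq:AB} and separating the terms with and without $y''$, we get
\begin{align}
3\p_w\eta_y&=A(\p_y)\,\p_w\eta+\eta\,\p_yA,\label{eq:l1}\\
\p_w^3\eta+\eta_yB&=A\,\p_w^2\eta+B_p\,\p_w\eta+\eta\,\p_yB.\label{eq:l2}
\end{align}

Let $\Theta$ be $dA$ or $b$. After a fiber change, $A(w)=a(q,w)+O(|q|^2)$ with $a$ skew-symmetric. Put $b_0=B_p(o)$. Using a normal chart when $\Theta=b$, we have $(a,b_0)\neq(0,0)$. The terms of \eqref{eq:l2} which are linear in $q$ read
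$$\Phi(q,w,w,w)=a(q,w)\varphi(w)+b_0(w)\varphi(q,w),\qquad\Phi=\p^4\eta(o).$$
So $\Phi(w)=b_0(w)\varphi(w)$. Polarizing this and comparing,
$$b_0(w)\,\varphi(q,w)=\big(b_0(q,w)-2a(q,w)\big)\varphi(w).$$
If $b_0=0$ then $\varphi=0$. Otherwise this prescribes the logarithmic derivative of the polynomial $\varphi$, so $\varphi$ is unique up to scale.

Let $\Theta=c$, and use a normal chart. By \eqref{eq:l1}, $\eta_y$ is constant, hence zero, and \eqref{eq:l2} becomes $\p_w^3\eta=c(w)\eta$. The terms quadratic in $q$ give $\Phi(q,q,w,w,w)=c(w)\varphi(q)$, where $\Phi=\p^5\eta(o)$ and $c$ is evaluated at $o$. Hence $\Phi(q,w,w,w,w)=c(w)\varphi(q,w)$ and $\Phi(w)=c(w)\varphi(w)$. Polarizing the latter gives $c(w)\varphi(q,w)=c(q,w,w)\varphi(w)$, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:euc}
Consider a force field in $\R^n$ with $\kappa\equiv0$ and $\tau(o)\neq0$. Then $\dim\s\leq1$, and $\s=0$ unless $\tau(o)$ is nilpotent.
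\end{lemma}

\begin{proof}
Use Cartesian coordinates near $o$; in this proof $u,v,w$ are arbitrary vectors. Put $Nu=\p_uF$. Then $NF=\lambda F$ for a function $\lambda$, and $N$ induces a non-scalar endomorphism of $V$.

Let $X\in\g$. Here $\mathcal L_X\nabla=\p^2X$, and the trace of \eqref{eq:s1} shows that $(n+1)\alpha+S(F,\cdot)$ is exact. Together with \eqref{eq:s2} this gives $d\alpha=0$, so $\beta(u,w):=(\p_u\alpha)(w)$ is symmetric. With $S_u=\p_uS$, the symmetry of $\p^3X$ gives
\be\label{eq:codazzi}
S(v,w)Nu-S(u,w)Nv+\big(S_u(v,w)-S_v(u,w)\big)F=\beta(v,w)u-\beta(u,w)v.
\ee
Put $v=F$ and apply $\pi$. Since $N$ is not scalar on $V$, we get $S(F,\cdot)=\beta(F,\cdot)=0$ near $o$. Differentiating, $S_u(F,w)=-S(Nu,w)$. The second equation of \eqref{eq:s2} then gives $S_F(u,w)=S(Nu,w)+S(Nw,u)$, and \eqref{eq:codazzi} with $v=F$ becomes
$$\beta(u,w)=\lambda S(u,w)+2S(Nu,w)+S(Nw,u).$$
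So $S^N:=S(N\cdot,\cdot)$ is symmetric, and $\beta=\lambda S+3S^N$.

Now let $X$ have zero 1-jet at $o$. At $o$ we have $\p^2X=S\otimes F$, $\mu=0$, $d\mu=0$ and $\p^2\mu=-4\beta$. Differentiating \eqref{eq:s1} gives $\p^3X(\cdot,\cdot,F)=(\beta-S^N)\otimes F$. So the second derivative of $NX-\p_FX=\mu F$ at $o$ reads
$$\lambda S-(\beta-S^N)-2S^N=-4\beta.$$
Combining the two formulas for $\beta$, we find $S^N=\beta=-\lambda S/2$ at $o$.

Let $N'=N+\lambda/2$, a non-zero endomorphism of $V$. We have $S(N'\cdot,\cdot)=0$ and, by \eqref{eq:codazzi}, $S(v,w)N'u=S(u,w)N'v$. Suppose $S(o)\neq0$. By the last equation, every non-zero covector $S(\cdot,w)$ has kernel $\ker N'$. So $S(o)$ is a multiple of $\xi^2$, where $\ker\xi=\ker N'$. Finally, $S(N'\cdot,\cdot)=0$ gives $\xi\circ N'=0$, hence $N'^2=0$.
\end{proof}

\subsection{Central forces}\label{sec:central}

Call a force field in $\R^n$ {\em central} if its lines of force lie on lines through a fixed point, possibly at infinity. No rotational symmetry is assumed. Since the center is unique, a locally central force field on a connected set is central.

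\begin{lemma}\label{lem:central}
A force field in $\R^n$ is central if $\tau\equiv0$ and $n\geq3$, or if $\tau\equiv0$, $dA\equiv0$ and $n=2$.
\end{lemma}

\begin{proof}
Let $n\geq3$. Locally, rescale $F$ to a vector field $e$ with $e_n=1$. Then $\tau=0$ says that $de_i=\nu\,\theta_i$ for a function $\nu$, where $\theta_i=dq_i-e_i\,dq_n$ and $i\leq m$. Differentiating, $(d\nu+\nu^2dq_n)\wedge\theta_i=0$ for all $i$. As $m\geq2$, this gives $d\nu=-\nu^2dq_n$. So either $\nu\equiv0$ and $e$ is constant, or $\nu$ has no zeros and $q-e/\nu$ is constant.

Let $n=2$. The lines of force are straight, and locally form a regular curve in the dual projective plane. Where their slope $x$ has non-zero differential, use the chart $q=(y,\,xy+g(x))$. Differentiating the equation of a general line twice gives $P=(2p^2+g''vp)/(y+g')$. Hence
$$P_p=4\,d\log|y+g'|-\frac{3g''dx}{y+g'}.$$
By Lemma \ref{lem:area} this form is closed, so $g''=0$. Where the slope is locally constant the lines are parallel. Thus the dual curve has zero curvature on a dense set, hence everywhere, and it is part of a line.
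\end{proof}

If $F=e/\Psi^3$ with $e$ constant, then in linear coordinates the equations of motion are
\be\label{eq:psi}
\ddot x=0,\qquad\ddot y=s/\psi(x,y)^3,
\ee
with $\psi=\Psi$. If $F=q/\Psi^3$, we use Appell's transformation \cite{Ap}:
\be\label{eq:appell}
x_i=q_i/q_n,\qquad y=1/q_n,\qquad d\tilde t=dt/q_n^2.
\ee
Then $dx_i/d\tilde t=\dot q_iq_n-q_i\dot q_n$ is constant and $d^2y/d\tilde t^2=-q_n^2\ddot q_n$. So we get \eqref{eq:psi} again, with $\psi=\Psi/q_n$ and $s$ replaced by $-s$.

The orbits of \eqref{eq:psi} satisfy $\psi y'''+3(\p_w\psi)y''=0$. Choose $Y$ with $Y_y=\psi$. By \eqref{eq:fiber}, $Y'''=\p_w^3Y$. So $(x,Y)$ is a normal chart, and
\be\label{eq:b}
b=3\,\p^2\psi/\psi,
\ee
where the derivatives are taken in the coordinates $(x,y)$.

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:all}}

We begin with Theorem \ref{thm:list}, which is used in the proof of Theorem \ref{thm:main}(c).

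\paragraph{Proof of Theorem \ref{thm:list}.}
By Proposition \ref{prop:obs} and Lemma \ref{lem:central}, a flat force field is central. So we must decide when \eqref{eq:psi} is flat. If $\psi$ is affine, we can take $Y$ quadratic. Then $Y'''=0$ and the system is flat. For $n\geq3$ the converse follows from \eqref{eq:b}.

Let $n=2$. By \eqref{eq:b}, the condition $b(F,\cdot)=0$ says that $\psi_y$ is constant, and then $\p_yb=0$ says that $\psi_y\psi_{xx}=0$. So either $\psi$ is affine or $\psi=\psi(x)$. In the second case $Y=\psi y$ satisfies
$$Y'''=\frac{3\psi''}{\psi}Y'+\Big(\frac{\psi'''}{\psi}-\frac{3\psi'\psi''}{\psi^2}\Big)Y.$$
The base change with $R=-3\psi''/(2\psi)$ makes $b=0$, and the right side of \eqref{eq:bol} becomes $-(\psi^2)'''\,Y/(4\psi^2)$. So the system is flat if and only if $(\psi^2)'''=0$.

Under \eqref{eq:appell}, $\psi$ is affine exactly when $\Psi$ is, and $\psi^2$ is a polynomial of degree at most 2 in $x$ exactly when $\Psi^2$ is a quadratic form in $q$. This proves the theorem locally. The function $\Psi$ is then analytic, so the same formula holds on all of $M$. \qed

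\paragraph{Proof of Theorem \ref{thm:main}.}
(a) The bound is \eqref{eq:basic}. By Section \ref{sec:obs}, the family \eqref{eq:gal} is preserved by projective base changes and by the maps $y\mapsto ky+\phi(x)$ with $\deg\phi\leq2$. These give the vector fields \eqref{eq:vf}, whose number is $(n^2-1)+1+n(n+1)/2=n(3n+1)/2$.

\smallskip\noindent(b) Apply Lemma \ref{lem:count} to the first non-zero invariant $\Theta$ of Proposition \ref{prop:obs}. For $n=2$ it gives $\dim\g\leq5-1+1=5$. Let $n\geq3$. If $\Theta$ is $\tau$, $\p_y\Pi$, $W$ or $\curl C$, then by Lemma \ref{lem:d}
$$\dim\g\leq n^2+1-(2m-2)+\frac{m(m+1)}2=\frac{3n^2-5n+10}2.$$
In the other cases Lemma \ref{lem:one} gives $\dim\g\leq n^2+1$, which is smaller, since $n^2-5n+8>0$.

For sharpness when $n\geq3$, consider the system
$$\ddot x=0,\qquad\ddot y-x_1\dot x_1(x_1\dot x_2-x_2\dot x_1)=1.$$
Its orbits satisfy $y'''=C$, where $C=v_1^2(x_1v_2-x_2v_1)$. The tensor $\p C$ is non-zero and its symmetrization is zero. So $\curl C\neq0$ and the system is not flat. It has the following symmetries:
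\begin{itemize}
\item Linear maps of $x$ preserving the spans of $\{x_1\}$ and of $\{x_1,x_2\}$. They multiply $C$ by a constant, which we compensate by rescaling $y$. This gives $m^2-2m+3$ parameters.
\item Translations of $x$. They add a constant cubic form to $C$, which we compensate by adding a cubic polynomial in $x$ to $y$. This gives $m$ parameters.
\item Addition to $y$ of a polynomial in $x$ of degree at most 2. This gives $(m+1)(m+2)/2$ parameters.
\end{itemize}
The total is $(3m^2+m+8)/2=(3n^2-5n+10)/2$.

\smallskip\noindent(c) For $n=2$ the bound is that of (b). Let $n\geq3$. By \eqref{eq:count}, it suffices to find a point where $d\geq m$ and $\dim\s\leq1$. If $\kappa\not\equiv0$, use Lemma \ref{lem:d}. If $\kappa\equiv0$ and $\tau\not\equiv0$, use Lemmas \ref{lem:d} and \ref{lem:euc}. If $\tau\equiv0$ the force is central. As it is not flat, $b\not\equiv0$, by \eqref{eq:b} and Theorem \ref{thm:list}. Now use Lemmas \ref{lem:d} and \ref{lem:one}.

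For sharpness, including the case $n=2$ of (b), take $F=e^{x_1}\p_y$. It is not flat, by Theorem \ref{thm:list}. Its orbits satisfy $y'''=v_1y''$, and are preserved by
$$\p_{x_1},\qquad\ell(x)\p_{x_j}\ \ (2\leq j\leq m),\qquad\ell(x)\p_y,\qquad y\p_y,\qquad e^{x_1}\p_y,$$
where $\ell$ is any affine function. These span a space of dimension $m(m+1)+3=n^2-n+3$. \qed

\paragraph{Proof of Theorem \ref{thm:kepler}.}
If a central force has a potential, the level sets of the potential are orthogonal to the lines of force. So locally $\Psi$ is a function of the distance $r$ to the center or, for a parallel force, of the Cartesian coordinate $y$ along $e$.

\smallskip\noindent(a) Among such functions, Theorem \ref{thm:list} allows $\Psi$ constant, $\Psi$ affine in $y$, and for $n=2$ also $\Psi$ proportional to $r$. These give the stated potentials.

\smallskip\noindent(b) Write $q=r\omega$ with $|\omega|=1$. The Kepler orbits are given by $1/r=a\cdot\omega+a_0$, with $a\in\R^n$, $a_0\in\R$, and $\omega$ running along a great circle. This family is preserved by rotations, by rescaling $1/r$, and by adding to $1/r$ an affine function of $\omega$. This gives the stated $(n^2+n+4)/2$ vector fields.

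For the upper bound, $\psi=\sqrt{1+|x|^2}$. So by \eqref{eq:b}, $b=3|d\omega|^2$, a definite form on $V$. Hence $d=m(m+1)/2$, and Lemmas \ref{lem:count} and \ref{lem:one} give $\dim\g\leq n^2+2-m(m+1)/2=(n^2+n+4)/2$.

\smallskip\noindent(c) Here \eqref{eq:count} reads $\dim\g\leq10-d+\dim\s$. Assume $\dim\g\geq8$. Then $\kappa\equiv0$, by Lemma \ref{lem:d}. Suppose $\tau(o)\neq0$. Since $\p F$ is symmetric, $\tau(o)$ is diagonalizable. Its orbit under conjugation and scaling has $d=3$, and $\s=0$ by Lemma \ref{lem:euc}. This gives $\dim\g\leq7$. So $\tau\equiv0$, and the force is central.

By Lemma \ref{lem:d} we must also have $b(F,\cdot)\equiv0$, so $\psi_{yy}=0$. For a parallel force this makes $\psi$ affine, and the force flat. For a finite center, $\psi=y\Psi(r)$ with $r=\sqrt{1+|x|^2}/y$, so $\psi_{yy}=r^2\Psi''/y$. Hence $\Psi=kr+k'$ for constants $k,k'$, and
$$b=\frac{3kr}{kr+k'}\,|d\omega|^2.$$
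If $kk'\neq0$, consider the positive invariant $(b,\p_yb)\in S^2V^*\oplus(L^*\otimes S^2V^*)$. Rescaling $L$ fixes $b$ and moves $\p_yb\neq0$. So $d\geq4$, while $\dim\s\leq1$, and again $\dim\g\leq7$. The case $k=0$ is Hooke's law, which is flat. The case $k'=0$ is Kepler's. \qed

\paragraph{Proof of Theorem \ref{thm:all}.}
When $\ddot x=0$, the time derivative of the left side of the second equation of \eqref{eq:all} is $(2ky+g)\dddot y$. So the orbits of \eqref{eq:all} are given by \eqref{eq:gal}.

Conversely, take a flat system and a chart where \eqref{eq:gal} holds. Compare it with Galileo's system by Lemma \ref{lem:same}, and put $\theta=2S(\p_y,\cdot)=S_p$. Then
\be\label{eq:ric}
\p_wS=\theta S,\qquad4\alpha+d\mu=\theta.
\ee
The main step is the following.

\begin{lemma}
The 1-form $\theta$ is closed.
\end{lemma}

\begin{proof}
Write $S=S_2p^2+S_1(v)p+S_0(v)$, so that $\theta=2S_2p+S_1$. The first equation of \eqref{eq:ric} splits into
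\be\label{eq:four}
\begin{aligned}
\p_yS_2&=2S_2^2, &\qquad \p_vS_2+\p_yS_1&=3S_1S_2,\\
\p_vS_1+\p_yS_0&=S_1^2+2S_0S_2, & \p_vS_0&=S_0S_1.
\end{aligned}
\ee
By continuity, it suffices to treat open sets on which $S_2$ has no zeros or is identically zero.

\smallskip\noindent{\em Case 1: $S_2\neq0$.} Then $S_2=-1/(2z)$, where $z=y-y_0(x)$. Reversing $y$ if necessary, $z>0$. The equation $\p_wS=\theta S$ says that $(y''+S)'=\theta\,(y''+S)$ along \eqref{eq:gal}. Pass to the coordinates $(x,z)$, and replace $S$ by $S+\p^2y_0$, which does not change $\theta$. Then \eqref{eq:four} still holds, with $z$ in place of $y$, except for an extra term independent of $z$ in the last equation. The second and third equations give
$$S_1=\gamma z^{-3/2},\qquad S_0=-\gamma^2z^{-2}-2(\p_v\gamma)z^{-1/2}+\epsilon z^{-1},$$
where $\gamma,\epsilon$ do not depend on $z$. The coefficient of $z^{-7/2}$ in the last equation gives $\gamma^3=0$. So $\theta=-dz/z$.

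\smallskip\noindent{\em Case 2: $S_2\equiv0$.} Then $\theta=S_1$ is a form on the $x$-space. The last two equations give $\p_v(\theta^2-\p_v\theta)=\theta\,(\theta^2-\p_v\theta)$. This says that along every line, $Z=\exp(-\int\theta)$ is a polynomial of degree at most 2. There is nothing to prove if $m=1$. Otherwise, restricting to planes, we may assume $m=2$.

Write $-\theta=\theta_1dx_1+\theta_2dx_2$. On the line $x_2=a+\sigma x_1$ we have
$$\theta_1+\sigma\theta_2=\frac{Z'}Z=\sum_j\frac{n_j}{x_1-\zeta_j(a,\sigma)},$$
where $\zeta_j$ are the distinct complex roots of $Z$, with multiplicities $n_j$. On a dense open set of lines, the $n_j$ are locally constant and the $\zeta_j$ are smooth. In the variables $(x_1,a,\sigma)$, the operator $\delta=\p_\sigma-x_1\p_a$ kills $x_1$ and $x_2$. So $\delta$ takes the left side to $\theta_2$, and $\delta^2$ takes it to $0$. Applying $\delta^2$ to the right side gives a rational function of $x_1$, whose triple poles must therefore vanish. This gives $\p_\sigma\zeta_j=\zeta_j\p_a\zeta_j$. (This equation is familiar from converses of Abel's theorem, cf.\ \cite{Wo}.) Consequently
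$$\theta_2=\sum_j\frac{n_j\,\delta\zeta_j}{(x_1-\zeta_j)^2}=-\sum_j\frac{n_j\,\p_a\zeta_j}{x_1-\zeta_j}.$$
Now fix $\sigma$ and use $(x_1,a)$ as coordinates. Then
$$-\theta=(\theta_1+\sigma\theta_2)\,dx_1+\theta_2\,da=\sum_jn_j\,d\log(x_1-\zeta_j).$$
So $d\theta=0$ on a dense set, hence everywhere.
\end{proof}

We can now write $\theta=-dh/h$, choosing the sign of $h$ so that the given force points along $\p_y/h$. By \eqref{eq:ric}, $J=hS$ satisfies $J_p=-dh$ and $\p_wJ=0$. Thus $J=-\frac12h_yp^2-(\p_vh)p+J_0(v)$, where
$$h_{yy}=0,\qquad\p_vh_y=0,\qquad\p_yJ_0=\p_v^2h,\qquad\p_vJ_0=0.$$
So $h=2ky+g(x)$ and $J_0=y\,\p_v^2g+E(x,v)$, with $\p^3g=0$ and $\p_vE=0$. Therefore $\ddot x=0$, $\ddot y+S(\dot q)=1/h$ is the system \eqref{eq:all}.

Finally, put $\rho=(|h|e^\mu)^{-1/2}$. By \eqref{eq:ric}, $2\alpha=d\log\rho$, and the given force is $\rho^{-2}\p_y/h$. So the given system is obtained from \eqref{eq:all} by the change of time $d\tilde t=\rho\,dt$. \qed

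\appendix
\section{Appendix: The W\"unschmann condition and magnetic forces}

\paragraph{The W\"unschmann condition.}
For an ODE $y'''=G(x,y,p,u)$, where $p=y'$ and $u=y''$, put
$$D=\p_x+p\p_y+u\p_p+G\p_u,\qquad K=\tfrac16DG_u-\tfrac19G_u^2-\tfrac12G_p.$$
The W\"unschmann condition is
\be\label{eq:W}
G_y+DK-\tfrac23G_uK=0.
\ee
It is invariant under changes of the coordinates $(x,y)$, see \cite{N}. In particular, it holds for flat families.

\paragraph{Proof of Theorem \ref{thm:W}.}
Assume \eqref{eq:W}. Take a chart with $F=f\p_y$, and put $t=x$. Equations \eqref{eq:PQ} and \eqref{eq:AB} hold with $\lambda=\Gamma^x(1,p)$, which a priori is quadratic in $p$, with leading coefficient $\Gamma^x_{yy}$. So $G=Au+B$, where $A=5\Gamma^x_{yy}p^2+\cdots$, and
$$K=-\tfrac13A_pu+\tfrac16(A_x+pA_y)-\tfrac19A^2-\tfrac12B_p.$$
The coefficient of $u^2$ in \eqref{eq:W} is $-A_{pp}/3$. Hence $\Gamma^x_{yy}=0$, that is, $\tau\equiv0$.

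After a fiber change we may assume $A_p=0$. Write $B=\sum B_ip^i$ and $P=\sum P_ip^i$. The coefficient of $u$ in \eqref{eq:W} gives $B_{pp}=\frac73A_y$. The coefficient of $p^2$ then gives $A_{yy}=0$. So $A=a_0(x)+a_1(x)y$. Computing $B_3$ and $B_2$ from \eqref{eq:AB}, we get
$$\p_yP_2+2P_2^2=0,\qquad\p_xP_2+\p_yP_1+(3P_1-A)P_2=\tfrac76a_1.$$
On the other hand, Lemma \ref{lem:area} gives
$$\p_yP_1-2\p_xP_2=\tfrac35a_1.$$
On an open set where $P_2\equiv0$, these equations force $a_1=0$. Where $P_2\neq0$, a shift $y\mapsto y-y_0(x)$ makes $P_2=1/(2y)$. Then $P_1=\frac35a_1y+e(x)$, and the second equation becomes $a_1+(3e-a_0)/(2y)=\frac76a_1$. Again $a_1=0$. By continuity, $dA\equiv0$.

Now use a normal chart. There $B_3=B_2=0$ and $K=-B_1/2$, and \eqref{eq:W} reduces to
$$\p_yB_1=0,\qquad\p_yB_0=\tfrac12\p_xB_1.$$
So $b(F,\cdot)$ and $\p_yb$ vanish. In a normal chart with $b=0$, the second equation gives $c=0$. By Proposition \ref{prop:obs} the system is flat.

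For the last statement of the theorem, consider on $y>0$ the system
$$\ddot x+y\dot x^2=0,\qquad\ddot y-\frac{\dot y^2}{2y}-3y\dot x\dot y+2y^3\dot x^2=\frac1y.$$
It has $P=p^2/(2y)+4yp-2y^3$ and $Q=2y-p/y$, so its orbits satisfy
$$y'''=6yy''+7y'^2-16y^2y'+4y^4.$$
(Up to rescaling $y$, this is an equation of Chazy's class XII.) Here $K=4y^2-6p$, and the left side of \eqref{eq:W} is
$$(6u-32yp+16y^3)+(8yp-6u)-4y(4y^2-6p)=0.$$
But $dA=6\,dy\wedge dx\neq0$, so the system is not flat. \qed

\paragraph{Magnetic forces.}
Identify $\R^2$ with $\mathbb C$. In the next statement $F$ may vanish.

\begin{proposition}\label{prop:mag}
Near a point where the real function $H$ is non-zero, the trajectories of $\ddot q=F(q)+iH(q)\dot q$ are not the orbits of any system. In particular, they do not form a flat family.
\end{proposition}

\begin{proof}
Let $k$ be the Euclidean curvature, and let a prime denote differentiation by arc length. Subscripts $t$ and $\perp$ denote tangential and normal components.

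Along an orbit of a system with force $\tilde F$, put $U=s/|\dot q|^2$. Then $k=\tilde F_\perp U+\cdots$, $U'=-2\tilde F_tU^2+\cdots$ and $(\tilde F_\perp)'=-k\tilde F_t+\cdots$, where the dots are terms of lower degree in $U$. So at a given point and direction, $k'$ is a quadratic polynomial in $k$, with leading coefficient $G_2=-3\tilde F_t/\tilde F_\perp$.

Along a magnetic trajectory, put $z=1/|\dot q|$. Then $k=F_\perp z^2+Hz$ and $z'=-F_tz^3$, so
$$k'=-3F_\perp F_tz^4-2HF_tz^3+(F')_\perp z^2+H'z.$$
Suppose the two families agree. If $F\neq0$ at the point, take a generic direction. The coefficient of $z^4$ gives $G_2=-3F_t/F_\perp$. That of $z^3$ then gives $6HF_t=2HF_t$, which is false. If $F=0$ at the point, then $G_2=(F')_\perp/H^2$. This is a bounded function of the direction, while $-3\tilde F_t/\tilde F_\perp$ is not.
\end{proof}

\end{document}
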